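\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mY}{\mathscr{Y}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\Fbar}{\overline{\mathscr{F}}_{\!x}}
\newcommand{\Ybar}{\overline{\mathscr{Y}}_{\!\eta}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\numberwithin{equation}{section}

\begin{document}
\title[The analytic Milnor fiber and weight zero]{Tubes of strata,
and the weight zero part of the nearby cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

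\begin{abstract}
We give a short proof of Nicaise's theorem identifying the singular
cohomology of the analytic Milnor fiber with the weight zero part of
the nearby cohomology. Both are computed by the same \v{C}ech
complex. The required homotopy is constructed directly from a Taylor
expansion, and it also yields the homotopy type of the analytic
Milnor fiber, in any characteristic.

\vspace{5pt}\noindent MSC 2020: 14G22, 14D07, 32S35, 32S55
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex variety, $f:X\to\Spec\C[t]$ a flat morphism
with smooth generic fiber, and $x$ a closed point of $f^{-1}(0)$.
Nicaise and Sebag \cite{NS} attached to these data a Berkovich space
$\mathscr{F}_x$ over $\C((t))$, the analytic Milnor fiber. Write
$\Fbar$ for its base change to a completed algebraic closure.
Nicaise proved that $H^i(\Fbar,\Q)$ is canonically isomorphic to
$W_0R^i\psi_f(\Q)_x$ \cite[5.7]{Ni}, and that $\Fbar$ has the
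homotopy type of a dual complex attached to a strictly semi-stable
model \cite[4.10]{Ni}. This note contains a simpler proof of the
first result (Theorem \ref{main}). The second is obtained on the way
(Theorem \ref{homtype}).

The proof in \cite{Ni} adapts Berkovich's treatment of proper
families \cite{Be09}. It passes from $\Fbar$ to the fiber $E$ over
$x$ in a semi-stable model, by means of a family of analytic spaces
over the trivially valued field $\C$. It then applies Berkovich's
description of $W_0H^i(E,\Q)$ \cite{Be00}, and returns to the nearby
cohomology by lifting the specialization map to the level of mixed
Hodge complexes. The homotopies come from the theory of skeleta of
poly-stable formal schemes \cite{Be99}. Motivic interpretations of
such comparison theorems were later given by Ivorra and Sebag
\cite{IS} and by Vezzani \cite{Ve}.

We use none of these results. We cover $E$ by its irreducible
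components, and $\Fbar$ by their tubes. The tube of a stratum is
contractible, and the nearby cohomology of a stratum has no weight
zero part in positive degree. So the two Mayer--Vietoris spectral
sequences reduce to the same row. The isomorphism is made of edge
maps, and is canonical because edge maps are compatible with
refinement of covers. Besides general facts on analytic spaces and
mixed Hodge complexes, we quote only what is needed to state the
theorem: semi-stable reduction, and the construction of the mixed
Hodge structure.

Several ingredients have earlier sources. Proposition \ref{flow} is a
special case of \cite[\S\,5]{Be99}, and the homotopy in its proof is
Berkovich's; see also \cite{Th} and the example in
\cite[\S\,2.5]{Ni2}. We define it by a formal Taylor series, so that
no analytic torus action has to be lifted along \'etale maps, and
continuity follows from Noetherianity. Its end points are the usual
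monomial valuations \cite{MN}. The way we identify them is close to
the fact that the logarithmic derivatives of a function generate a
monomial ideal \cite{ATW}. Lemma \ref{weight} is the classical
computation of the lowest row of Steenbrink's spectral sequence
\cite{St}, carried out on a single stratum; the trivial cover used
there also occurs in \cite[\S\,5.3]{Ni}. Tubes of strata are a
standard tool, see for instance \cite{AIS}.

\bigskip

The note is organized as follows. Section \ref{prelim} fixes the
notation. Section \ref{dual} compares the generic fiber of a strictly
semi-stable formal scheme with its dual complex; a reader who grants
\cite{Be99}, as is done in \cite{Ni}, can skip its proofs. Section
\ref{tubes} deduces the homotopy type of tubes, and Section
\ref{hodge} contains the weight computation and the main theorem.

\section{Preliminaries}\label{prelim}
\subsection{Generic fibers and tubes}
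Let $k$ be an algebraically closed field, $R=k[[t]]$ and $K=k((t))$.
We fix a $t$-adic absolute value on $K$ and an algebraic closure
$K^a$, with valuation ring $R^a$. A bar over an analytic space
denotes base change to $\widehat{K^a}$. Varieties are reduced and
separated, but may be reducible.

Let $\mY$ be a separated flat formal $R$-scheme, topologically of
finite type. The space $\Ybar$ is compact and comes with a
specialization map $sp:\Ybar\to\mY_s$ \cite[\S\,1]{Be94}. The
\emph{tube} of $Z\subset\mY_s$ is $\tube{Z}=sp^{-1}(Z)$; thus our
tubes always live over $\widehat{K^a}$. The tube is open if $Z$ is
closed, and closed if $Z$ is open. For an affine open $\mU=\Spf A$,
the points $z$ of $\tube{\mU_s}$ are the multiplicative semi-norms
$h\mapsto|h(z)|$ on $A\otimes_RR^a$ that are bounded by $1$ and
extend the absolute value of $R^a$. The topology is that of pointwise
convergence. The value $h(z)$ lies in the valuation ring $\mH(z)^o$
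of the completed residue field of $z$.

\subsection{Strata and charts}
We call $\mY$ \emph{strictly semi-stable} if it is covered by
\emph{charts}, that is, by affine opens $\mU$ with an \'etale
morphism
$$\mU\to\Spf R\{x_0,\ldots,x_m\}/(x_0\cdots x_p-t).$$
Let $D_i$, $i\in I$, be the irreducible components of $\mY_s$, and
put $D_L=\bigcap_{i\in L}D_i$ for $\emptyset\neq L\subset I$. A
\emph{stratum} is a connected component $S$ of some $D_L$. It is
closed, smooth and irreducible, and it determines $L=L(S)$. Each
point of $\mY_s$ lies in a smallest stratum, and the points for which
this stratum is $S$ form a dense open subset $S^o$ of $S$.

A chart is \emph{centered at} $S$ if the strata it meets are exactly
those containing $S$, and $x_0,\ldots,x_p$ are equations for the
$D_i$ with $i\in L(S)$. We then identify $L(S)$ with
$\{0,\ldots,p\}$. Every $y\in S^o$ lies in such a chart: in any chart
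around $y$, absorb the factors of $x_0\cdots x_p$ that are units at
$y$ into one of the others, renumber, and shrink.

\subsection{The analytic Milnor fiber}
For a $k$-variety $X$ with a morphism $f:X\to\Spec k[t]$ and a closed
point $x$ of $f^{-1}(0)$, the space $\mathscr{F}_x$ is the generic
fiber of $\Spf\widehat{\mathcal{O}}_{X,x}$. Equivalently, it consists
of the points specializing to $x$ in the generic fiber of the
$t$-adic completion of $X$. Hence $\Fbar=\tube{x}$.

\section{The dual complex of a strictly semi-stable formal
scheme}\label{dual}
\subsection{Definitions}
Let $\mY$ be strictly semi-stable. To a stratum $S$ we attach the
simplex
$$\Delta_S=\Big\{a\in\R_{\geq0}^I\ \Big|\ \sum_ia_i=1,\
a_i=0\mbox{ for }i\notin L(S)\Big\}.$$
The \emph{dual complex} $\Delta$ is obtained by gluing these
simplices along the inclusions $\Delta_S\subset\Delta_{S'}$, for
$S'\subset S$. Its points are the pairs $(S,a)$ with $a$ in the
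relative interior of $\Delta_S$. Define
$$\tau:\Ybar\to\Delta:z\mapsto(S,a)$$
by the conditions $sp(z)\in S^o$ and $|x_i(z)|=|t|^{a_i}$, where
$x_i$ is any local equation for $D_i$ at $sp(z)$.

\begin{lemma}\label{onto}
The map $\tau$ is continuous. For each $(S,a)\in\Delta$ and each
closed point $y$ of $S^o$, there is a point $z$ with $\tau(z)=(S,a)$
and $sp(z)=y$.
\end{lemma}
\begin{proof}
On the tube of a chart centered at $S$, the map $\tau$ takes values
in $\Delta_S$ and has coordinates $\log|x_i|/\log|t|$. Finitely many
such closed sets cover $\Ybar$, so $\tau$ is continuous.

After translating $x_{p+1},\ldots,x_m$, the completed local ring at
$y$ is $R[[x_0,\ldots,x_m]]/(x_0\cdots x_p-t)$. In a complete valued
extension of $\widehat{K^a}$, choose $\xi_0,\ldots,\xi_p$ with
product $t$ and $|\xi_i|=|t|^{a_i}$. Evaluation at
$(\xi_0,\ldots,\xi_p,0,\ldots,0)$ defines $z$.
\end{proof}

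\subsection{The Taylor homotopy}
\begin{prop}\label{flow}
For every subset $P$ of $\Delta$, the map $\tau:\tau^{-1}(P)\to P$ is
a homotopy equivalence.
\end{prop}
\begin{proof}
We will construct a continuous map
$\Ybar\times[0,1]\to\Ybar:(z,s)\mapsto z_s$ such that $z_0=z$,
$\tau(z_s)=\tau(z)$, and $z_1$ depends only on $\tau(z)$. This
suffices. Indeed, write $z_1=\sigma(\tau(z))$. By Lemma \ref{onto}
and compactness, $\tau$ is a quotient map, so $\sigma$ is a
continuous section of $\tau$. The homotopy joins the identity to
$\sigma\circ\tau$ and preserves $\tau^{-1}(P)$.

\smallskip
\textit{Step 1: definition on a chart.} Let $\mU=\Spf A$ be a chart
and $T=(T_1,\ldots,T_m)$. By \'etaleness, there is a unique morphism
of $R$-algebras $\theta:A\to A[[T]]$ which is the identity modulo
$(T)$ and satisfies
$$\theta(x_0)=x_0\prod_{i=1}^p(1+T_i)^{-1},\qquad
\theta(x_i)=\begin{cases}x_i(1+T_i)&1\leq i\leq p,\\
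x_i+T_i&i>p.\end{cases}$$
Extend it $R^a$-linearly. For $h\in A\otimes_RR^a$ and
$z\in\tube{\mU_s}$, write $\theta(h)=\sum_\nu h_\nu T^\nu$ and
$\theta_z(h)=\sum_\nu h_\nu(z)T^\nu\in\mH(z)^o[[T]]$. Put
\begin{equation}\label{gauss}
|h(z_s)|=\sup_{\nu\in\N^m}|h_\nu(z)|\,s^{|\nu|}\qquad(0^0=1).
\end{equation}
This is the Gauss semi-norm of radius $s$ of $\theta_z(h)$. It is
multiplicative for $s<1$, and hence in the limit for $s=1$. So $z_s$
is a point of $\tube{\mU_s}$, with $z_0=z$. We have
$|x_i(z_s)|=|x_i(z)|$ for $i\leq p$, which in a centered chart says
that $\tau(z_s)=\tau(z)$.

\smallskip
\textit{Step 2: continuity.} A given $h$ lies in $A'=A\otimes_RR'$,
where $R'$ is the valuation ring of a finite extension of $K$. Since
$A'$ is Noetherian, the ideal generated by all the $h_\nu$ is
generated by those with $|\nu|\leq N$, for some $N$. So (\ref{gauss})
equals the maximum over $|\nu|\leq N$, for all $z$ and all
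$s\in[0,1]$. This is continuous in $(z,s)$.

\smallskip
\textit{Step 3: gluing.} By uniqueness, $\theta$ is compatible with
shrinking $\mU$ around $sp(z)$. It remains to compare it with the
morphism $\theta'(h)=\sum h'_\nu T^\nu$ defined by other coordinates
$x'_i$ on $\mU$, with $x'_0\cdots x'_{p'}=t$. After shrinking, each
$x'_i$ with $i\leq p'$ is a unit times a monomial in
$x_0,\ldots,x_p$. Hence there are $P_i\in(T)A[[T]]$ with
$$\theta(x'_i)=x'_i(1+P_i)\quad(i\leq p'),\qquad
\theta(x'_i)=x'_i+P_i\quad(i>p'),$$
and $\prod_{i\leq p'}(1+P_i)=1$ because $\theta(t)=t$. The morphisms
$\theta$ and $h\mapsto\theta'(h)(P_1,\ldots,P_m)$ agree on the $x'_i$
and modulo $(T)$, so they are equal, by \'etaleness. Thus $h_\nu$ is
an $A$-linear combination of the $h'_\mu$ with $|\mu|\leq|\nu|$, and
conversely by symmetry. Therefore $z_s$ does not depend on the chart.
Gluing over a finite closed cover, we get a continuous map on
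$\Ybar\times[0,1]$.

\smallskip
\textit{Step 4: the end point.} Fix $(S,a)\in\Delta$ and a chart
$\mU=\Spf A$ centered at $S$. Let $A'=A\otimes_RR'$ be as in Step 2,
and let $u$ be a uniformizer of $R'$. To a monomial
$w=u^nx_0^{e_0}\cdots x_p^{e_p}$ with exponents in $\N$ we assign the
\emph{size} $|u|^n|t|^{\sum a_ie_i}$ and the \emph{character}
$\chi_w=\prod_{i=1}^p(1+T_i)^{e_i-e_0}$, so that
$\theta(w)=w\chi_w$. Since $x_0\cdots x_p=t$, two monomials with the
same size and character differ by a unit of $R'$. Since
$a_0,\ldots,a_p>0$, the sizes form a sequence
$1=\rho_0>\rho_1>\cdots$ tending to $0$. Let
$\mathfrak{a}_j\subset A'$ be the ideal generated by the monomials of
size at most $\rho_j$. We claim that
\begin{equation}\label{end}
|h(z_1)|=\inf\{\rho_j\mid h\in\mathfrak{a}_j\}
\end{equation}
for all $h\in A'$ and all $z\in\tube{\mU_s}$ with $\tau(z)=(S,a)$.

The inequality $\leq$ holds because $|w(z_1)|=|w(z)|$ is the size of
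$w$. For the converse, let
$h\in\mathfrak{a}_j\setminus\mathfrak{a}_{j+1}$. Write
$h\equiv\sum_{\ell=1}^qb_\ell w_\ell$ modulo $\mathfrak{a}_{j+1}$,
with $b_\ell\in A'$, monomials $w_\ell$ of size $\rho_j$, and
$q\geq1$ minimal. By minimality, the characters $\chi_{w_\ell}$ are
distinct, and each $b_\ell$ has non-zero image in the domain
$$B=A'/(u,x_0,\ldots,x_p)=\mathcal{O}(S\cap\mU_s).$$
Let $\kappa$ be the residue field of $\mH(z)^o$. The reduction
$\widetilde{\theta}_z:A'\to\kappa[[T]]$ of $\theta_z$ factors through
$B$. As $B$ is \'etale over $k[x_{p+1},\ldots,x_m]$, the induced map
is the ordinary Taylor expansion
$B\to\kappa[[T_{p+1},\ldots,T_m]]$ at the $\kappa$-point defined by
$z$. This map is flat, hence injective. It follows that the reduction
of $w_1(z)^{-1}\theta_z(\sum b_\ell w_\ell)$ is a linear combination
of the $\chi_{w_\ell}$ with non-zero coefficients in
$\kappa[[T_{p+1},\ldots,T_m]]$. Distinct Laurent monomials in
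$1+T_1,\ldots,1+T_p$ are linearly independent over this ring, so the
reduction is not zero. Thus $\sum b_\ell w_\ell$ has absolute value
$\rho_j$ at $z_1$, and so has $h$. This proves (\ref{end}).

By (\ref{end}), the map $z\mapsto z_1$ is constant on
$\tau^{-1}(S,a)\cap\tube{\mU_s}$. These sets cover $\tau^{-1}(S,a)$
as $\mU$ runs through the charts centered at $S$. Any two of them
meet, by Lemma \ref{onto} and the irreducibility of $S$. So $z_1$
depends only on $\tau(z)$.
\end{proof}

\section{Homotopy type of tubes}\label{tubes}
For a union of components $E=\bigcup_{j\in J}D_j$, we denote by
$\Delta(E)$ its dual complex. It is the subcomplex of $\Delta$ where
$a_i=0$ for all $i\notin J$.

\begin{lemma}\label{contract}
The tube of a stratum $S$ is contractible. The tube of a union of
components $E$ is naturally homotopy equivalent to $\Delta(E)$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{flow} twice. The tube $\tube{S}$ is the
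inverse image under $\tau$ of the open star
$\{(S',a)\mid S'\subset S\}$, which contracts along segments to the
barycenter of $\Delta_S$. The tube $\tube{E}$ is the inverse image of
the set where $\sum_{j\in J}a_j>0$. This set deforms onto
$\Delta(E)$: multiply the $a_i$ with $i\notin J$ by a factor
decreasing from $1$ to $0$, and rescale so that $\sum_ia_i=1$.
\end{proof}

\begin{theorem}\label{homtype}
Let $k$ be algebraically closed, of any characteristic. Suppose that,
over some extension $k((t^{1/d}))\subset K^a$, the space
$\mathscr{F}_x$ is isomorphic to the set of points specializing to
$E$ in the generic fiber of a strictly semi-stable formal
$k[[t^{1/d}]]$-scheme, where $E$ is a union of components of the
special fiber. Then $\Fbar$ is naturally homotopy equivalent to
$\Delta(E)$, whose homotopy type is therefore independent of these
choices.
\end{theorem}
\begin{proof}
We have $\Fbar\cong\tube{E}$. Apply Lemma \ref{contract} over
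$k[[t^{1/d}]]$.
\end{proof}

\section{The nearby cohomology in weight zero}\label{hodge}
From now on $k=\C$, and $X$, $f$, $x$ are as in the introduction. We
fix compatible roots $t^{1/d}$, both in $K^a$ and on the universal
cover of the punctured disc used to define $R\psi_f$.

\subsection{Models}\label{models}
\begin{definition}
A model of $(f,x)$ consists of an open neighbourhood $U$ of $x$, an
integer $d>0$, a smooth variety $Y$ and a proper morphism
$\varphi:Y\to U\times_{\C[t]}\C[t^{1/d}]$, such that
\begin{enumerate}
\item $\varphi$ is an isomorphism over $t\neq0$;
\item the divisor $D=\sum_{i\in I}D_i$ of $g=t^{1/d}$ on $Y$ is
reduced, with strict normal crossings;
\item the set $E=\varphi^{-1}(x)$ equals $\bigcup_{j\in J}D_j$ for
some $J\subset I$.
\end{enumerate}
\end{definition}
To obtain a model, blow up $x$ and apply semi-stable reduction
\cite[Ch.\,II]{KKMS}. Any two models are dominated by a third: pass
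to a common $U$ and $d$, and apply semi-stable reduction to the
closure of the graph of the birational map between them.

The $t$-adic completion of $Y$ is strictly semi-stable over
$\C[[t^{1/d}]]$. Put $\Psi=R\psi_g(\Q)$. Since $\varphi$ is proper
and satisfies (1), it induces identifications
$$\Fbar=\tube{E},\qquad R^i\psi_f(\Q)_x=\HH^i(E,\Psi).$$
Fix an order on $I$. The open cover $\{\tube{D_j}\}_{j\in J}$ of
$\tube{E}$ and the closed cover $\{D_j\}_{j\in J}$ of $E$ give
Mayer--Vietoris spectral sequences, the first one in singular
cohomology:
\begin{align}
E_1^{p,q}&=\bigoplus_{L\subset J,\,|L|=p+1}H^q(\tube{D_L},\Q)
\ \Longrightarrow\ H^{p+q}(\Fbar,\Q),\label{mv1}\\
E_1^{p,q}&=\bigoplus_{L\subset J,\,|L|=p+1}\HH^q(D_L,\Psi)
\ \Longrightarrow\ R^{p+q}\psi_f(\Q)_x.\label{mv2}
\end{align}

\subsection{The mixed Hodge structure}
We recall the definition of the mixed Hodge structure on
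$R^i\psi_f(\Q)_x$, due to Navarro Aznar \cite{NA}, in the form given
in \cite[\S\,12.1]{PS}. This is also the definition used in
\cite{Ni}.

For $\emptyset\neq L\subset J$, the variety $D_L$ is smooth and
proper. Let $\Omega_L^\bullet=\Omega_Y^\bullet(\log D)\otimes
\mathcal{O}_{D_L}$, with the filtration $W$ induced by the number of
logarithmic poles. The Poincar\'e residues give
\begin{equation}\label{res}
Gr^W_m\Omega_L^\bullet\cong\bigoplus_{N\subset I,\,|N|=m}
\Omega^\bullet_{D_{L\cup N}}[-m].
\end{equation}
Indeed, in local coordinates, a monomial form with poles exactly
along the $D_i$, $i\in N$, vanishes in $\Omega_L^\bullet$ if and only
if its residue on $D_N$ restricts to zero on $D_{L\cup N}$. Let $C_L$
be the simple complex of
$$A_L^{p,q}=\Omega_L^{p+q+1}/W_p\Omega_L^{p+q+1}\qquad(p,q\geq0),$$
whose differentials are $(dg/g)\wedge$ and the exterior derivative.
Let $M_rA_L^{p,q}$ be the image of $W_{r+2p+1}$. Then $(C_L,M)$
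underlies the complex component of a mixed Hodge complex of sheaves
with rational component $\Psi|_{D_L}$. So $\HH^n(D_L,\Psi)$ is a
mixed Hodge structure, in which $M_r$ induces $W_{n+r}$.

These mixed Hodge complexes are compatible with restriction as $L$
grows. The associated simple complex defines the mixed Hodge
structure on $\HH^i(E,\Psi)$. As for any such simple complex,
(\ref{mv2}) is a spectral sequence of mixed Hodge structures
\cite[8.1.15]{De}.

\begin{lemma}\label{weight}
For $\emptyset\neq L\subset J$, we have $W_0\HH^n(D_L,\Psi)=0$ if
$n>0$, while $\HH^0(D_L,\Psi)=H^0(D_L,\Q)$ is pure of weight zero.
\end{lemma}
\begin{proof}
By (\ref{res}), the first page of the spectral sequence of $(C_L,M)$
consists of the spaces
$$\HH^n(Gr^M_rC_L)=\bigoplus_{p\geq\max(0,-r)}\
\bigoplus_{|N|=r+2p+1}H^{n-r-2p}(D_{L\cup N},\C).$$
A non-zero summand contributes to the weight
$$n+r=(n-r-2p)+2(r+p),$$
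and both terms on the right are non-negative. So no negative weight
occurs, and weight zero forces $p=n=-r$. The row of weight zero is
therefore, in degree $n$,
$$\bigoplus_{N\subset I,\,|N|=n+1}H^0(D_L\cap D_N,\C).$$
Its differential is induced by the product with $dg/g$, which is
locally $\sum dx_i/x_i$. Taking residues, we see that the row is, up
to signs, the \v{C}ech complex of the cover
$\{D_L\cap D_i\}_{i\in I}$ of $D_L$. One member of this cover is
$D_L$ itself, so the row is exact in positive degrees.

For $n=0$, only $r=p=0$ contributes, so the weight is zero. Finally,
$R^0\psi_g(\Q)=\Q_D$, since the Milnor fiber of a product of distinct
coordinates is connected.
\end{proof}

\subsection{The comparison theorem}
Let $R\Theta_f$ denote the vanishing cycles functor. As a mixed Hodge
structure, $R^i\Theta_f(\Q)_x$ is $R^i\psi_f(\Q)_x$ for $i>0$, and is
the quotient of $R^0\psi_f(\Q)_x$ by the constants for $i=0$.

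\begin{theorem}\label{main}
Let $f:X\to\Spec\C[t]$ be a flat morphism of complex varieties with
smooth generic fiber, and let $x\in X(\C)$ lie over $0$. For all
$i\geq0$, there are canonical isomorphisms
$$\alpha:H^i(\Fbar,\Q)\to W_0R^i\psi_f(\Q)_x,\qquad
\alpha':\widetilde{H}^i(\Fbar,\Q)\to W_0R^i\Theta_f(\Q)_x,$$
where $H^i$ is singular cohomology and $\widetilde{H}^i$ is its
reduced version.
\end{theorem}
\begin{proof}
Choose a model $Y$. The space $\tube{D_L}$ is the disjoint union of
the tubes of the connected components of $D_L$. These are open, and
contractible by Lemma \ref{contract}. With Lemma \ref{weight}, this
shows that (\ref{mv1}) and (\ref{mv2}) have the same row $q=0$,
namely the cochain complex $\bigoplus_{|L|=p+1}H^0(D_L,\Q)$ of
$\Delta(E)$. Consider the edge maps
$$H^i(\Fbar,\Q)\xleftarrow{\ \beta_Y\ }H^i(\Delta(E),\Q)
\xrightarrow{\ \gamma_Y\ }R^i\psi_f(\Q)_x.$$
The other rows of (\ref{mv1}) vanish, so $\beta_Y$ is an isomorphism.
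The functor $W_0$ is exact on mixed Hodge structures. By Lemma
\ref{weight}, it preserves the row $q=0$ of (\ref{mv2}) and kills the
other rows. So $\gamma_Y$ is an isomorphism onto
$W_0R^i\psi_f(\Q)_x$. We put $\alpha=\gamma_Y\circ\beta_Y^{-1}$. In
degree zero it sends $1$ to $1$, so it induces an isomorphism
$\alpha'$.

To see that $\alpha$ does not depend on $Y$, it suffices to compare
$Y$ with a dominating model $\pi:Y'\to Y$. For each component $D'_j$
of $E'=\pi^{-1}(E)$, choose $\lambda(j)\in J$ with
$\pi(D'_j)\subset D_{\lambda(j)}$. Specialization commutes with
$\pi$, so $\tube{D'_j}\subset\tube{D_{\lambda(j)}}$ inside $\Fbar$.
Thus $\lambda$ is a refinement map for both covers. It induces
morphisms from (\ref{mv1}) and (\ref{mv2}) to their analogs for $Y'$,
which are the identity on the abutments. On the rows $q=0$, both are
given by the same map $\lambda^*$, the pull-back of locally constant
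functions along $\pi$. Hence $\beta_Y=\beta_{Y'}\circ\lambda^*$ and
$\gamma_Y=\gamma_{Y'}\circ\lambda^*$, and therefore
$\gamma_Y\circ\beta_Y^{-1}=\gamma_{Y'}\circ\beta_{Y'}^{-1}$.
\end{proof}

\end{document}
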